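# A proof of criticality in the random dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forbidding one dimer of the cheapest covering of a randomly weighted lattice rearranges the covering along a cycle. Simulations by Caracciolo *et al.* indicate that in two dimensions these cycles are scale free. We prove power-law lower bounds for the honeycomb, square and triangular lattices with exponential weights. On a torus of size $L$, the cycle has diameter of order $L$ with probability at least $cL^{-3/2}$, and its mean square gyration radius diverges as a power of $L$. In every thermodynamic limit, its length has an infinite moment of order $3/2$. No scaling hypothesis is used.

## I. Introduction

Consider a graph $\mathcal G$ with $2N$ vertices. A *dimer covering*, or perfect matching, is a set $\mathcal D$ of $N$ edges that touches every vertex once. The coverings of planar lattices were counted by Kasteleyn and by Temperley and Fisher [1]. If all coverings are equally likely, correlations decay as a power on the square and honeycomb lattices, and exponentially on the triangular lattice [2].

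In the random dimer model (RDM) the edges carry independent weights $w_e$. The ground state $\mathcal D^*$ minimizes $E[\mathcal D]=\sum_{e\in\mathcal D}w_e$. If a uniformly chosen dimer $\hat e\in\mathcal D^*$ is forbidden, the optimum changes along a cycle $\mathcal S_{\hat e}$, of length $S_{\hat e}$ and gyration radius $R_{\hat e}$. Caracciolo, Fabbricatore, Gherardi, Marino, Parisi and Sicuro [3] found numerically that
$$\mathbb P[S_{\hat e}>s]\sim s^{-\zeta},\qquad \langle R^2_{\hat e}\rangle\sim L^\gamma .$$
They obtained $(\zeta,\gamma)\approx(0.6,1.25)$ on the two bipartite lattices and $(0.35,1.55)$ on the triangular one, and concluded that the ground state is critical. Related excitations were studied numerically in Refs. [4,5]. A recent discussion of disordered ground states notes that criticality itself is usually conjectural [6].

The closest rigorous results concern other models. When monomers are allowed, the ground state is locally determined under suitable conditions on the weights [7,8]. For the Edwards–Anderson spin glass, Chatterjee proved power-law lower bounds on the mean size of critical droplets in finite volume [9]. That proof rests on spin-flip gauge symmetry, which dimers lack. For the lattice RDM we know of no proof excluding even an exponential tail of $S_{\hat e}$.

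We prove criticality for all three lattice models of Ref. [3]. Theorem 1 concerns finite tori and gives $\gamma\ge1/4$. Theorem 2 concerns the thermodynamic limit and gives $\zeta\le3/2$. Neither assumes that these exponents exist.

The first step shows that a covering cannot be produced by a translation-covariant local rule. Such obstructions are familiar for finitary colorings and local algorithms [10]. Their physical counterpart is the disordered Lieb–Schultz–Mattis constraint proposed by Kimchi, Nahum and Senthil [5]. An isoperimetric inequality turns the obstruction into a bound on single-edge excitations.

In the thermodynamic limit we must also rule out that the nonlocality is carried entirely by rare cycles whose size diverges with $L$. Here we borrow the idea of rungs between domain walls from Newman and Stein [11]. For spin glasses, small critical droplets were linked to uniqueness of the ground state in Ref. [12].

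## II. Models and methods

Label the unit cells by $x\in\mathbb Z^2$, with distances in the sup norm.

- The square (Q) lattice has one site per cell. Cell $x$ owns the edges from $x$ to $x+(1,0)$ and $x+(0,1)$.
- The triangular (T) lattice also has the edge from $x$ to $x+(1,1)$.
- The honeycomb (H) lattice has a black and a white site per cell. Cell $x$ owns the edges from its black site to the white sites of $x$, $x+(1,0)$ and $x+(0,1)$. We call these types 0, 1 and 2.

The torus $\mathcal G$ is the quotient by any rank-two subgroup of $\mathbb Z^2$. Its shortest period $L$ is assumed large. The number of sites is even, and the Q torus is bipartite. The constant vector $1/\text{degree}$ lies in the matching polytope (see the Appendix), so each edge belongs to some coverings but not to all.

The weights have density $e^{-w}$ on $w>0$, as in Ref. [3]. We use the following notation:

- $w(A)=\sum_{e\in A}w_e$ and $\langle X;F\rangle=\langle X\mathbf 1_F\rangle$.
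- $B_r(x)$ is the set of edges owned by cells within distance $r$ of $x$, and $B_r=B_r(0)$.
- $\pi(A,B)$ is the probability that independently resampling the weights in $A$ changes $\mathcal D^*\cap B$.
- $c$ and $C$ are positive constants whose values may change from line to line.

The best covering containing an edge $e$ and the best covering avoiding it do not depend on $w_e$. Almost surely they differ by a single cycle $\mathcal S_e$, since flipping any further cycle would improve one of them. There is a threshold $\tau_e$, independent of $w_e$, such that $e\in\mathcal D^*$ exactly when $w_e<\tau_e$. Hence, if $g_e\ge0$ does not depend on $w_e$,
$$\sum_e\langle g_e\,(1-e^{-\tau_e})_+\rangle=N\langle g_{\hat e}\rangle. \tag{1}$$
If $g$ is translation covariant, each term on the left is at most $\langle g_{\hat e}\rangle$, because there are at least $N$ cells.

The space of real weights splits into polyhedral cones on which $\mathcal D^*$ is constant. Across a face of codimension one, $\mathcal D^*$ changes by a single cycle $\mathcal S$. The unit normal has entries $\pm|\mathcal S|^{-1/2}$ on $\mathcal S$ and zero elsewhere. On the union of these faces, restricted to positive weights, put
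$$d\nu=|\mathcal S|^{-1/2}e^{-\sum_e w_e}\,d\mathcal H,$$
where $\mathcal H$ is surface measure. The faces with $e\in\mathcal S$ form the graph $w_e=\tau_e$, and on them $\mathcal S=\mathcal S_e$. Projecting along $w_e$ gives
$$\int_{e\in\mathcal S}g\,d\nu=\big\langle e^{-\tau_e}\,g|_{w_e=\tau_e};\ \tau_e>0\big\rangle. \tag{2}$$

**Lemma 1.** *For all edge sets $A$ and $B$,*
$$\pi(A,B)\le C\int_{\mathcal S\cap B\ne\emptyset}\sqrt{w(\mathcal S\cap A)}\,d\nu. \tag{3}$$
*Moreover, if $0\le g(\mathcal S)\le|\mathcal S|\,\mathbf 1[|\mathcal S|\ge r]$, then*
$$\int g(\mathcal S)\sqrt{w(\mathcal S)}\,d\nu\le CN\Big(\big\langle g(\mathcal S_{\hat e})S_{\hat e}^{-1/2}\big\rangle+e^{-r}\Big). \tag{4}$$

*Proof.* For independent standard Gaussian vectors $\xi,\xi'$ and smooth $f$, the Maurey–Pisier inequality [13] states that $\langle|f(\xi)-f(\xi')|\rangle\le C\langle|\nabla f(\xi)|\rangle$, with $C$ independent of the dimension. Write $w_e=|\xi_e|^2/2$ with $\xi_e\in\mathbb R^2$. If $w'$ is $w$ resampled on $A$, this gives
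$$\langle|f(w)-f(w')|\rangle\le C\Big\langle\Big(\sum_{e\in A}w_e(\partial_ef)^2\Big)^{1/2}\Big\rangle .$$
Apply it to mollifications of $\varphi(\mathcal D^*\cap B)$, where $\varphi$ takes values in $\{0,1\}$. The distributional gradient of this function is its jump times the unit normal times $\mathcal H$. It is carried by faces with $\mathcal S\cap B\neq\emptyset$. In the limit, the right side is therefore bounded by that of Eq. (3). Averaging over uniformly random $\varphi$ turns the left side into $\pi(A,B)/2$.

For Eq. (4), write $\sqrt{w(\mathcal S)}=\sum_{e\in\mathcal S}w_e/\sqrt{w(\mathcal S)}$. Use Eq. (2), then $\tau e^{-\tau}\le1-e^{-\tau}$, then Eq. (1). The integral is at most $N\langle g(\mathcal S_{\hat e})W^{-1/2}\rangle$, where $W=w(\mathcal S_{\hat e}\setminus\hat e)$. The event $W\ge S_{\hat e}/100$ gives the first term of Eq. (4).

At most $5^n$ cycles of length $n$ contain a given edge, and a sum of $n-1$ weights has density at most $t^{n-2}/(n-2)!$. The complementary event thus contributes at most
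$$CN\sum_{n\ge\max(r,4)}n\,5^n\,\frac{(n/100)^{n-3/2}}{(n-2)!}\le CNe^{-r}.\qquad\square$$

## III. Criticality at finite size

We first show that distant weights matter at every scale.

**Proposition 1.** *For $1\le r\le L/10$, one has $\pi(B_{2r}^c,B_r)\ge c$.*

*Proof.* Call this probability $\eta$. Let $F$ be a most likely value of $\mathcal D^*\cap B_r$ given the weights in $B_{2r}$. Two conditionally independent samples agree with probability at most the largest conditional atom. Hence $F=\mathcal D^*\cap B_r$ with probability at least $1-\eta$. Let $F_x\subset B_r(x)$ be the translate of this rule.

We run the rule on an auxiliary torus of $n\times n'$ cells, with $20r\le n,n'\le80r$. Call a random weight field on it *admissible* if it is i.i.d. exponential on each $B_{4r}(x)$. Such a box also fits in $\mathcal G$. So, for an admissible field, each of the following fails with probability at most $2\eta$:

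- Two given sets $F_x$ and $F_{x'}$ agree on $B_r(x)\cap B_r(x')$.
- A given $F_x$ covers exactly once each site within distance $r-1$ of $x$.

Take as centers the cells whose coordinates are multiples of $r$. There are at most $80^2$ of them. With probability at least $1-C\eta$, their sets $F_x$ patch into a covering of the auxiliary torus. With the same kind of bound, this covering also agrees with $F_x$ at any bounded number of other prescribed cells.

For Q and T, take $n=n'=20r+1$. This torus has an odd number of sites, so $C\eta\ge1$.

For H, suppose that $\eta$ is small, and set $n'=n_0=20r$. Each row of cells has equally many black and white sites. Every covering therefore has the same number of type-2 dimers in all rows. Let $Z_j$ count the type-2 edges of row $j$ selected by the centers in that row. It depends only on the weights within distance $2r$ of the row.

Keep an admissible field on the strip around row $0$, and put fresh i.i.d. weights elsewhere. The result is admissible. The variables $Z_0$ and $Z_{10r}$ are independent and agree with probability at least $1-C\eta$. The law of $Z_{10r}$ does not depend on the original field. Hence there is an integer $\Phi(n)\in[0,n]$ such that
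$$\mathbb P[Z_0=\Phi(n)]\ge1-C\eta\quad\text{for every admissible field of width }n .$$

Now take i.i.d. fields of widths $n,m\in[n_0,2n_0]$ that share the columns $|x_1|\le8r$ and are otherwise independent. Cut both at column $0$ and join them into a field of width $n+m$. Every box of radius $4r$ in the new field copies a box of an old one, and a box crossing a seam copies a box of both. So the new field is admissible. With probability at least $1-C\eta$, its covering is the concatenation of the two old coverings. For small $\eta$ this forces
$$\Phi(n+m)=\Phi(n)+\Phi(m).$$

It follows that $\Phi(n+1)-\Phi(n)$ is a constant integer $k$ for $n_0\le n<2n_0$. Then $\Phi(2n_0)=2\Phi(n_0)$ gives $\Phi(n_0)=kn_0$, so $k$ is $0$ or $1$. Returning to $\mathcal G$, a type-2 edge is occupied with probability within $C\eta$ of $0$ or $1$. The same holds for type 1, by exchanging the coordinates. The three occupation probabilities sum to one, so one of them is at least $1-C\eta$. By the Cauchy–Schwarz inequality,
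$$e_0:=\langle E[\mathcal D^*]\rangle/N\ge1-C\sqrt\eta .$$

On the other hand, start from the fractional covering equal to $1/3$ on every edge. Around each hexagon add $\pm1/6$ alternately, with the overall sign that lowers the cost. The result is nonnegative, so it is a convex combination of coverings. Its mean cost gives
$$e_0\le1-\tfrac16\langle|w_1-w_2+w_3-w_4+w_5-w_6|\rangle<1 .$$
Together, the two bounds give $\eta\ge c$. $\square$

As in Ref. [3], let $R^2_{\hat e}=(2S_{\hat e}^2)^{-1}\sum_{i,j}d^2(r_i,r_j)$. Here the $r_i$ are the sites of the cycle and $d$ is the Euclidean distance on the torus.

**Theorem 1.** *Fix $a>0$. There is $c>0$ such that, on all sufficiently large H, Q and T tori with $N\le aL^2$,*
$$\big\langle S_{\hat e}^{-1/2};\ \operatorname{diam}\mathcal S_{\hat e}>L/10\big\rangle\ge cL^{-2}. \tag{5}$$
*Consequently,*
$$\mathbb P[\operatorname{diam}\mathcal S_{\hat e}>L/10]\ge cL^{-3/2},\qquad \langle R^2_{\hat e}\rangle\ge cL^{1/4}.$$

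*Proof.* Take $r=\lfloor L/10\rfloor$. A cycle meeting both $B_r$ and $B_{2r}^c$ has diameter greater than $L/10$. Proposition 1 and Lemma 1, with $g$ the indicator of this diameter condition, give Eq. (5). Such a cycle has length at least $L/10$, which gives the probability bound.

Each site of such a cycle has at least $cL$ others at distance at least $cL$. Hence $R_{\hat e}^2\ge cL^3/S_{\hat e}$. Since the sites are distinct lattice points, also $R_{\hat e}^2\ge cS_{\hat e}$. The geometric mean with exponents $3/4$ and $1/4$ gives $R_{\hat e}^2\ge cL^{9/4}S_{\hat e}^{-1/2}$. Now use Eq. (5). $\square$

## IV. Criticality in the thermodynamic limit

The events in Theorem 1 may disappear as $L\to\infty$, so the limiting law needs a separate argument. Every sequence of tori with $L\to\infty$ has a subsequence along which $S_{\hat e}$ converges in law to a variable $S_\infty\in\mathbb N\cup\{\infty\}$. Fix any such subsequence.

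**Theorem 2.** *On the H, Q and T lattices there is an absolute constant $c>0$ such that*
$$\langle S_\infty;\ S_\infty\ge r\rangle\ge c\,r^{-1/2}\qquad\text{for every }r\ge1. \tag{6}$$
*In particular, $\langle S_\infty^{3/2}\rangle=\infty$ and $\limsup_{s\to\infty}s^{3/2}\,\mathbb P[S_\infty>s]>0$.*

If $\langle S_\infty\rangle=\infty$, there is nothing to prove. Otherwise we use the following fact.

**Proposition 2.** *If $\langle S_\infty\rangle<\infty$, then $\lim_{\ell\to\infty}\limsup_{L\to\infty}\pi(B_\ell^c,B_r)=0$ for every $r$.*

*Proof of Theorem 2.* Let $A=B_\ell\setminus B_{2r}$. Resampling in two stages, Proposition 1 gives
$$c\le\pi(B_\ell^c,B_r)+\pi(A,B_r).$$
Apply Eq. (3) to the last term. Only cycles of length at least $r$ contribute, and we split them at a length $m$.

A cycle with $|\mathcal S|\geq r$ meets $B_r$ in at most a fraction $Cr|\mathcal S|/N$ of its translates. Since $\nu$ is translation invariant, Eq. (4) bounds the contribution of $r\le|\mathcal S|\le m$ by
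$$Cr\big(\langle S_{\hat e}^{1/2};\ r\le S_{\hat e}\le m\rangle+e^{-r}\big).$$

For $|\mathcal S|>m$, use $\sqrt{w(\mathcal S\cap A)}\le\sum_{e\in\mathcal S\cap A}\sqrt{w_e}$ and $\sqrt\tau\,e^{-\tau}\le(1-e^{-\tau})^{1/2}$. By Eqs. (1) and (2) and Cauchy–Schwarz, these cycles contribute at most $C|A|\,\mathbb P[S_{\hat e}>m]^{1/2}$.

Let $L$, then $m$, then $\ell$ tend to infinity. We obtain
$$\langle S_\infty^{1/2};\ S_\infty\ge r\rangle\ge c/r-e^{-r}.$$
This proves Eq. (6) for large $r$, and monotonicity extends it to all $r$. If either of the last two claims failed, the left side of Eq. (6) would be $o(r^{-1/2})$. $\square$

*Proof of Proposition 2.* Let $w'$ be $w$ resampled outside $B_\ell$. Denote the two ground states by $\mathcal D$ and $\mathcal D'$, and let primes refer to $w'$. We call the components of $\mathcal W=\mathcal D\triangle\mathcal D'$ *walls*. Almost surely no wall is contained in $B_\ell$, since its two alternating halves would have equal weight.

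Put
$$\delta_\ell=\langle|\mathcal W\cap B_0|\rangle=2\sum_{e\in B_0}\big\langle\operatorname{Var}(\mathbf 1_{e\in\mathcal D}\mid w|_{B_\ell})\big\rangle .$$
Mean conditional variances decrease when more weights are revealed. The mean number of wall edges in a cell $x$ with $|x|\le\ell$ therefore lies between $\delta_{2\ell}$ and $\delta_{\ell-|x|}$. It suffices to show that $\delta=\lim_\ell\limsup_L\delta_\ell$ vanishes.

Suppose $\delta>0$. For each $\ell$, choose a torus far enough along the sequence that $L>10\ell$, $\delta_{2\ell}\ge\delta/2$, and
$$\langle S_{\hat e}\wedge\ell^3\rangle\le C,\qquad\langle(S_{\hat e}\wedge\ell)(S_{\hat e}\wedge\ell^3)\rangle=o(\ell). \tag{7}$$
This is possible because $\langle S_\infty\rangle<\infty$, using dominated convergence for the second estimate. Constants in this proof may depend on the sequence.

*Step 1: an upper bound on wall energies.* A *circuit* is a closed walk in $B_\ell$ whose steps are divided into wall steps and *rungs*. The wall steps use distinct edges of $\mathcal W$, forming a set $\Gamma$. The rungs are arbitrary edges, counted with multiplicity. The following lemma is proved in the Appendix.

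**Lemma 2.** *Under Eq. (7), there are random variables $s_e,t_e\ge0$ with*
$$\langle s_e\rangle\le C,\qquad\sum_{e\in B_\ell}\langle t_e\wedge1\rangle=o(\ell^2),$$
*such that every circuit satisfies*
$$|X|\le\sum_{\rm rungs}s_e+\sum_{e\in\Gamma}t_e,\qquad X:=\sum_{e\in\Gamma}a_ew_e. \tag{8}$$
*The signs $a_e=\pm1$ depend only on the circuit and on $(\mathcal D,\mathcal D')$.*

*Step 2: a lower bound on wall energies.* Let a bar denote expectation given $(\mathcal D,\mathcal D')$. Under this conditioning, the original and resampled weights have the product exponential density restricted to a convex polyhedral cone $\Omega$. For $e\in B_\ell$ define
$$\phi_e=\min\{1,\ w_e/2,\ |w_e-\tau_e|,\ |w_e-\tau'_e|\}.$$
This function is Lipschitz. It vanishes on every face of $\Omega$ whose equation involves $w_e$. Indeed, on such a face either $w_e=0$, or two optimal coverings differ at $e$.

All partial derivatives of $\phi_e$ are bounded by one. The gradient of $|w_e-\tau_e|$ is supported on $\mathcal S_e$, and this term can attain the minimum only if $w_e\le2\tau_e$. Thus, for large $\ell$,
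$$\sum_{f\in B_\ell}|\partial_f\phi_e|\le K_e:=1+(S_e\wedge\ell^3)\mathbf 1_{w_e\le2\tau_e}+(S'_e\wedge\ell^3)\mathbf 1_{w_e\le2\tau'_e}.$$
Since $1-e^{-2\tau}\le2(1-e^{-\tau})$, Eqs. (1) and (7) give $\langle K_e\rangle\le C$. Since $w_e$ is independent of $(\tau_e,\tau'_e)$, we also have $\mathbb P[\phi_e\le u]\le6u$ for $u<1$.

Call a wall edge in $B_\ell$ *marked* if $\overline{\phi_e}\ge\varepsilon$ and $\overline{K_e}\le1/\varepsilon$. By Markov's inequality, an edge violates these conditions with probability at most $C\varepsilon$. Fix $\varepsilon$ so small that each cell of the box owns on average at least $\delta/4$ marked edges.

Given $(\mathcal D,\mathcal D')$, take a circuit and let $\mathcal M$ be the set of marked edges in $\Gamma$, with $k=|\mathcal M|\ge1$. Put
$$J=\sum_{e\in\mathcal M}a_e(\phi_e-\partial_e\phi_e).$$
For bounded Lipschitz $\psi$, integration by parts has no boundary terms and gives
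$$\overline{\psi(X)J}=\overline{\psi'(X)\textstyle\sum_{e\in\mathcal M}\phi_e}. \tag{9}$$
We also have an analogue of the second-moment formula for the divergence in Malliavin calculus:
$$\overline{(\phi_e-\partial_e\phi_e)(\phi_f-\partial_f\phi_f)}=\overline{\partial_f\phi_e\,\partial_e\phi_f}. \tag{10}$$

For $e=f$, Eq. (10) follows from $\overline{\partial_e(\phi_e^2)}=\overline{\phi_e^2}$. For $e\ne f$, fix all other weights, so that $(w_e,w_f)$ ranges over a convex polygon. Set $\alpha=e^{-(w_e+w_f)/2}\phi_e$ and $\beta=e^{-(w_e+w_f)/2}\phi_f$. The difference of the two integrands, multiplied by the density $e^{-w_e-w_f}$, is
$$\partial_e\alpha\,\partial_f\beta-\partial_f\alpha\,\partial_e\beta-\tfrac12(\partial_e+\partial_f)(\alpha\beta).$$
By Green's theorem, its integral reduces to boundary integrals of $\alpha\,d\beta$ and of $\alpha\beta$. Both vanish, because one of $\alpha,\beta$ is identically zero on each side and everything decays exponentially at infinity.

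Equation (10) yields $\overline{J^2}\le\sum_{e\in\mathcal M}\overline{K_e}\le k/\varepsilon$. In Eq. (9), let $\psi$ truncate its argument to $[-\lambda,\lambda]$, with $\lambda=\frac12\varepsilon^{3/2}\sqrt k$. Then
$$k\big(\varepsilon-\overline{\mathbf 1_{|X|>\lambda}}\big)\le\lambda\sqrt{k/\varepsilon}=k\varepsilon/2 .$$
So $|X|>\lambda$ with conditional probability at least $\varepsilon/2$. Bounding $\overline{|X|\wedge\lambda}$ by Eq. (8), we get
$$\tfrac14\varepsilon^{5/2}\sqrt k\le\sum_{\rm rungs}\overline{s_e}+(1+\lambda)\sum_{e\in\Gamma}\overline{t_e\wedge1}. \tag{11}$$
Both sides are determined by $(\mathcal D,\mathcal D')$, so this holds for all circuits simultaneously.

*Step 3: a stationary limit.* View the walls, the marks and the variables $\sigma_e=4\varepsilon^{-5/2}\,\overline{s_e}$ from a uniformly chosen cell of the box. Take a subsequential limit in law as $\ell\to\infty$. The limit is translation invariant. Its walls are disjoint doubly infinite paths, marks have positive density, and $\langle\sigma_e\rangle<\infty$. The last term of Eq. (11) tends to zero in probability for each fixed circuit. Hence almost surely every circuit obeys
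$$\sqrt{\#\{\text{marked edges in }\Gamma\}}\le\sum_{\rm rungs}\sigma_e. \tag{12}$$

Pass to an ergodic component with these properties. Identify each cell with its site, or with its black site on H. Call it marked if it owns a marked edge, and let $\mu>0$ be the density of marked sites. Let $d_\sigma$ be the path pseudometric with edge lengths $\sigma_e$. By Eq. (12), at most $d_\sigma(x,y)^2$ marked sites lie strictly between two sites $x,y$ of the same wall.

*Step 4: one wall cannot carry all the marks.* Fix $n$ and consider an $n\times n$ array of blocks, each of $b\times b$ cells. By the ergodic theorem, with probability tending to one as $b\to\infty$, every block contains at least $\mu b^2/2$ marked sites and satisfies
$$\sum_{x\in\text{block}}\big[d_\sigma(x,x+(1,0))+d_\sigma(x,x+(0,1))\big]\le Cb^2 .$$
Join pairs of sites in two equal or adjacent blocks by L-shaped paths. Each unit step is used by $O(b^3)$ of the $b^4$ pairs, so their mean distance is at most $Cb$.

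By Markov's inequality, each block then has at least $\mu b^2/4$ marked sites whose mean distance to the sites of that block is at most $Cb/\mu$. Call them central. By the triangle inequality, central sites in equal or adjacent blocks are within distance $C_1b$, where $C_1$ does not depend on $n$ or $b$.

Suppose that all marked sites lie on one wall, and number them along it. The numbers of any two central sites differ by at most $2n(C_1^2b^2+1)$. But there are at least $\mu n^2b^2/4$ central sites. This is impossible for large $n$.

*Step 5: several walls cannot carry the marks.* By Step 4, there are $z\in\mathbb Z^2$ and $D<\infty$ for which the following has positive probability: $x$ and $x+z$ are marked, lie on different walls, and satisfy $d_\sigma(x,x+z)<D$. Call such a pair a *contact*. A large square of side $m$ contains at least $cm^2$ contacts. It meets only $O(m)$ walls, since each wall must leave it.

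Fix $k$. Each site belongs to at most two contacts. We can therefore greedily keep $cm^2/k$ contacts so that any two of their endpoints on a common wall have at least $k$ marked sites between them.

Regard these contacts as edges of a multigraph whose vertices are the walls. A simple graph on $O(m)$ vertices without a 4-cycle has $O(m^{3/2})$ edges [14]. For large $m$, the multigraph thus has a cycle of length two or four. This gives a circuit with at least $k$ marked edges and with rungs of total $\sigma$-length below $4D$. For $k>16D^2$ this contradicts Eq. (12). Hence $\delta=0$. $\square$

## V. Conclusions

The ground state of the RDM is critical on the H, Q and T lattices, in the following precise sense. Forbidding one dimer produces a system-sized cycle with at least polynomial probability, and no thermodynamic limit has a length tail that is $o(s^{-3/2})$. Whenever the exponents of Ref. [3] exist, they satisfy $\zeta\le3/2$ and $\gamma\ge1/4$. This includes the triangular lattice, where uniform coverings have short-range correlations.

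The bounds are consistent with the measured exponents but do not reach them. We have not determined the fractal dimension, proved conformal invariance, or treated the Euclidean matching problems of Ref. [3]. A natural next target is $\zeta\le1$, the threshold for divergence of the mean length.

## Appendix: Dual variables and proof of Lemma 2

By the theorems of Birkhoff and Edmonds [15], the convex hull of the coverings consists of the nonnegative edge vectors with sum one at each site and sum at least one over the boundary $\partial O$ of each odd set of sites $O$. On bipartite graphs the odd-set conditions are redundant.

Linear programming duality gives numbers $y_v\in\mathbb R$ and $z_O\ge0$, for odd $O$ with $3\le|O|\le2N-3$, such that
$$\tilde w_e:=w_e-y_u-y_v-z(e)\ge0,\qquad\sum_vy_v+\sum_Oz_O=E[\mathcal D]. \tag{A1}$$
Here $e=uv$ and $z(e)=\sum_{O:\,e\in\partial O}z_O$. Also $\tilde w_e=0$ on $\mathcal D$. On H and Q we take $z=0$. We choose the solution of least Euclidean norm, which is translation covariant.

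**The T lattice.** A cut has even size and is a union of cycles of the dual honeycomb. For large $L$, the only dual cycles shorter than eight are the hexagons around single sites. Thus every cut has at least six edges, and $|\partial O|\ge8$ for the sets in Eq. (A1). Summing Eq. (A1) over the edges gives
$$\sum_e\tilde w_e+\sum_Oz_O(|\partial O|-6)=\sum_ew_e-6E[\mathcal D]\le\sum_ew_e .$$
Since $|\partial O|-6\ge|\partial O|/4$, the means of $\tilde w_e$ and $z(e)$ are bounded. So is the mean of $|y_u+y_v|$. Solving for $y_v$ around a triangle gives $\langle|y_v|\rangle\le C$.

For a circuit, let $I$ be the set of sites of odd degree in $\Gamma$. These are also the sites of odd degree in the rungs. The edge set $\mathcal D\triangle\Gamma$ has degree one outside $I$, and degree zero or two on $I$. By parity it meets $\partial O$ unless $|O\cap I|$ is odd, and in that case a rung lies in $\partial O$. Equation (A1) therefore gives
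$$X:=w(\Gamma\cap\mathcal D')-w(\Gamma\cap\mathcal D)=w(\mathcal D\triangle\Gamma)-E[\mathcal D]\ge-\sum_{v\in I}|y_v|-\sum_{\rm rungs}z(e).$$
The same argument for $\mathcal D'$ bounds $-X$ from below, since $w=w'$ on $\Gamma$. Lemma 2 follows with $t_e=0$ and
$$s_e=|y_u|+|y_v|+z(e)+|y'_u|+|y'_v|+z'(e).$$

**The H and Q lattices.** Again $\sum_e\tilde w_e\le\sum_ew_e$, so $s_e=|y_u+y_v|$ has bounded mean. Let $t_e=\tilde w_e\mathbf 1_{e\in\mathcal D'}$, and let the signs alternate along the closed walk, whose length is even. The alternating sum of $y_u+y_v$ vanishes, which proves Eq. (8). It remains to estimate the $t_e$.

Choose a simple cycle $v_1,\dots,v_p$, with $p=O(\ell)$, such that the set $U$ of edges on or inside it lies in $B_\ell$ and omits only $O(\ell)$ edges of $B_\ell$. For a covering $\mathcal C$ define
$$h_j(\mathcal C)=\sum_{i\le j}(-1)^i\deg_{\mathcal C\cap U}(v_i),\qquad Y(\mathcal C)=\sum_{uv\in\mathcal C\cap U}(y_u+y_v).$$
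The set $\mathcal C\cap U$ covers all interior sites, and it covers equally many black and white sites. So $h_p$ does not depend on $\mathcal C$. Summation by parts gives
$$|Y(\mathcal C_1)-Y(\mathcal C_2)|\le\max_j|h_j(\mathcal C_1)-h_j(\mathcal C_2)|\,\sum_is_{v_iv_{i+1}}. \tag{A2}$$

Let $\mathcal D''$ be the ground state obtained by resampling $w'$ inside $B_\ell$. It is independent of $w$, and hence of $y$. Resampling a single weight $w_f$ can only flip $\mathcal S_f$, and it does so with conditional probability at most $2(1-e^{-\tau_f})_+$. The flip changes $h_j$ by at most the number of sites $v_i$ on $\mathcal S_f$, which is at most $S_f\wedge p$.

The Efron–Stein inequality, applied given the weights outside $B_\ell$, now yields
$$\begin{aligned}\big\langle(h_j(\mathcal D')-h_j(\mathcal D''))^2\big\rangle&\le2\sum_{i=1}^p\sum_{f\in B_\ell}\langle S_f\wedge p;\ v_i\in\mathcal S_f,\ f\in\mathcal D^*\rangle\\&\le Cp\,\langle(S_{\hat e}\wedge p)(S_{\hat e}\wedge\ell^3)\rangle=o(\ell^2).\end{aligned}$$
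In the second line we translated $f$ to the origin and used Eq. (7). The bound is uniform in $j$, and $h_j$ has increments bounded by one. Applying it to the indices $j$ in a grid of spacing a small multiple of $\ell$, we find $\epsilon_\ell\to0$ such that the event
$$G=\Big\{\max_j|h_j(\mathcal D')-h_j(\mathcal D'')|\le\epsilon_\ell\,\ell\Big\}$$
has probability tending to one.

Let $\mathcal C=\mathcal D'$ on $G$ and $\mathcal C=\mathcal D''$ otherwise. Equation (A2) and Cauchy–Schwarz give, respectively,
$$\langle Y(\mathcal C)\rangle=\langle Y(\mathcal D'')\rangle+o(\ell^2),\qquad\langle w(\mathcal C\cap U)\rangle=\langle w(\mathcal D'\cap U)\rangle+o(\ell^2).$$

The color-preserving translates of an edge $uv$ form a covering, so $\langle y_u+y_v\rangle=\langle E[\mathcal D]\rangle/N=e_0$. By independence,
$$\langle Y(\mathcal D'')\rangle=e_0\langle|\mathcal D''\cap U|\rangle .$$
By translation invariance,
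$$\langle w(\mathcal D'\cap U)\rangle=e_0\langle|\mathcal D'\cap U|\rangle+O(\ell).$$
The coverings $\mathcal D'$ and $\mathcal D''$ have the same law. Subtracting gives $\langle\sum_{e\in\mathcal C\cap U}\tilde w_e\rangle=o(\ell^2)$. All the summands are nonnegative, so
$$\sum_{e\in B_\ell}\langle t_e\wedge1\rangle\le o(\ell^2)+O(\ell)+C\ell^2\,\mathbb P[G^c]=o(\ell^2).\qquad\square$$
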